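\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\EE}{\mathscr E}
\newcommand{\II}{\mathcal I}
\newcommand{\Oma}{$(\Omega)$}
\newcommand{\DN}{$\mathrm{(DN)}$}
\newcommand{\qn}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}
\DeclareMathOperator{\dist}{dist}

\title[Closed ideals and extension operators]{Closed ideals and extension operators for smooth functions of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A57, 46E25, 46A63, 58C25, 03C64}
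\keywords{extension operator, closed ideals of smooth functions, o-minimal structure}

\begin{document}

\begin{abstract}
We characterize the closed ideals of $C^\infty(\R^d)$ with property \Oma\ by a \L ojasiewicz inequality for distributions supported in one point. We deduce that a compact set $K$ definable in a polynomially bounded o-minimal structure has an extension operator $C^\infty(K)\to C^\infty(\R^d)$ which is also bounded for the supremum norms if and only if it satisfies a uniform Chevalley estimate, and if and only if $C^\infty(K)=\bigcap_n C^n(K)$. We also construct a compact set in the plane which has no extension operator although $C^\infty(K)\cong s$. This disproves a conjecture of Frerick, Jord\'a, and Wengenroth.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subseteq\R^d$ be compact. For $n\in\N_0\cup\{\infty\}$ we write $C^n(K)$ for the space of restrictions to $K$ of real valued functions in $C^n(\R^d)$. We put $\|F\|_n=\sup\{|\partial^\alpha F(x)|:x\in\R^d,\,|\alpha|\le n\}$ and use two scales of quotient norms,
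\begin{align*}
 |f|_n&=\inf\{\|F\|_n: F\in C^n(\R^d),\ F|_K=f\},\\
 \qn f_n&=\inf\{\|F\|_n: F\in C^\infty(\R^d),\ F|_K=f\}.
\end{align*}
The first makes $\bigcap_nC^n(K)$ a Fr\'echet space and the second does so for $C^\infty(K)$. Both start with the supremum norm on $K$. An \emph{extension operator} is a continuous linear right inverse of the restriction map $C^\infty(\R^d)\to C^\infty(K)$. As in \cite{FJW}, a set admitting one is said to have the \emph{smooth extension property}.

For finite $n$ the corresponding operators always exist by a theorem of Fefferman \cite{Fe2}. For the space $\EE(K)$ of smooth Whitney jets, Tidten \cite{Ti} proved that they exist precisely if $\EE(K)$ has a dominating norm, that is, property \DN. This criterion underlies much of what is known about jets, see \cite{Fr}, and one would like to have it for $C^\infty(K)$. Let $\II_K$ be the ideal of smooth functions vanishing on $K$. By the splitting theorem of Vogt and Wagner \cite[chapter 30]{MV}, $K$ has the smooth extension property if and only if $C^\infty(K)$ satisfies \DN\ and $\II_K$ satisfies \Oma. Frerick, Jord\'a, and Wengenroth \cite{FJW} showed that the second condition is automatic for $d=1$, which enabled them to extend results of Fefferman and Ricci \cite{FeRi} and Vogt \cite{Vo} on convergent sequences. They conjectured that every vanishing ideal in $C^\infty(\R^d)$ satisfies \Oma\ \cite[Conjecture 2.3]{FJW}.

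In several variables, the main results for sets with $C^\infty(K)\ne\EE(K)$ come from analytic geometry. Following work of Bierstone and Schwarz \cite{BiSc}, Bierstone and Milman \cite{BiMi} proved that semicoherent subanalytic sets have the smooth extension property. They showed that semicoherence is equivalent to a uniform Chevalley estimate and to the equality $C^\infty(K)=\bigcap_nC^n(K)$, and that it is necessary for an extension operator which is bounded for the supremum norms. By an example of Paw\l ucki, discussed in \cite{BiMi}, not every subanalytic set is semicoherent. Nowak \cite{No} and Biborski \cite{Bi} carried results on composite functions and semicoherence over to quasianalytic classes. This theory uses uniformization by smooth maps and stratifications adapted to the division of formal power series. It does not cover, for instance, sets described by irrational powers.

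In section 2 we determine all closed ideals of $C^\infty(\R^d)$ which satisfy \Oma: it suffices to test the defining inequality on distributions supported in a single point (theorem \ref{omega}).

Sections 3 and 4 deal with compact sets definable in an arbitrary polynomially bounded o-minimal structure. Such sets need not even have a stratification of class $C^\infty$ \cite{LR}. For all of them we prove a converse of Taylor's theorem and the Landau--Kolmogorov inequalities $|f|_n^2\le c|f|_0|f|_{k(n)}$. Our main result, theorem \ref{main}, says that for these sets the uniform Chevalley estimate and the equality $C^\infty(K)=\bigcap_nC^n(K)$ are both equivalent to the existence, for each $\eps>0$, of an extension operator with
\[
 \sup_{\R^d}|Ef|\le(1+\eps)\sup_K|f|.
\]
To our knowledge this estimate is new even for general semialgebraic sets. The theorem fails in every o-minimal structure which is not polynomially bounded. Its proof uses neither resolution of singularities nor commutative algebra. We rely instead on Fefferman's finiteness theorem \cite{Fe1} and on the criterion of section 2.

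In section 5 we disprove the conjecture from \cite{FJW} and show that Tidten's criterion does not carry over to restriction spaces. There is a compact $K\subseteq\R^2$ without extension operator such that $C^\infty(K)$ is isomorphic to the space $s$ of rapidly decreasing sequences, and hence to $C^\infty([0,1])$.

\section{Closed ideals in $C^\infty(\R^d)$}

The topology of $C^\infty(\R^d)$ is given by the seminorms $p_n(F)=\sup\{|\partial^\alpha F(x)|:|x|\le n,\,|\alpha|\le n\}$. A closed ideal $\II$ satisfies \Oma\ if
\[
 \forall\,n\in\N\ \ \exists\,m>n\ \ \forall\,k\ge m\ \ \exists\,s,c>0\ \ \forall\,\eps\in(0,1)
\]
every $F\in\II$ with $p_m(F)\le1$ admits $G\in\II$ with $p_n(F-G)\le\eps$ and $p_k(G)\le c\eps^{-s}$, see \cite[chapter 29]{MV}.

We write $J_x^nF=(\partial^\alpha F(x))_{|\alpha|\le n}\in\R^D$, where $D=\binom{n+d}{d}$. Let $\Xi_n$ be the compact set of pairs $\xi=(x,e)$ with $|x|\le n$ and a unit vector $e\in\R^D$. Such a pair acts as the distribution $\xi(F)=\langle J_x^nF,e\rangle$, and we put
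\[
 \|\xi\|_k^*=\sup\{|\xi(F)|:F\in\II,\ \|F\|_k\le1\}.
\]
For $k>n$ this is a continuous function on $\Xi_n$. It vanishes exactly if $\xi$ annihilates $\II$, so its zero set does not depend on $k$.

Throughout, balls are closed and $c$ denotes constants which may change from line to line. We fix a smooth function $0\le\phi\le1$ which is $1$ on $B(0,1)$ and supported in $B(0,2)$. To finitely many balls $B(x_i,\rho_i)$ with $\rho_1\ge\rho_2\ge\cdots$ we assign
\begin{equation}\label{partition}
 \psi_i=\phi_i\prod_{j<i}(1-\phi_j),\quad\text{where }\phi_i(y)=\phi\big((y-x_i)/\rho_i\big).
\end{equation}
Then $\sum\psi_i=1$ on the union of the balls. If no point lies in more than $N$ of the balls $B(x_i,2\rho_i)$, the ordering of the radii gives $|\partial^\alpha\psi_i|\le c\rho_i^{-|\alpha|}$ with $c$ depending only on $\alpha$ and $N$.

The proof of the next theorem is a quantitative substitute for the induction on the rank in the proof of Whitney's spectral theorem \cite[chapter II]{Ma}.

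\begin{theo}\label{omega}
A closed ideal $\II$ of $C^\infty(\R^d)$ satisfies \Oma\ if and only if
\[
 \forall\,n\in\N\ \ \exists\,m>n\ \ \forall\,k\ge m\ \ \exists\,\theta\in(0,1],\,c>0\ \ \forall\,\xi\in\Xi_n
\]
\begin{equation}\label{loj}
 \|\xi\|_m^*\le c\,(\|\xi\|_k^*)^\theta .
\end{equation}
\end{theo}

\begin{proof}
Given $n$, let $\chi$ be smooth, equal to $1$ near $B(0,n)$, and supported in $B(0,n+1)$. Then $\|\chi F\|_k\le c\,p_k(F)$ for $k>n$.

Assume \Oma. With $F$ and $G$ as in the definition we have $\xi(F)=\xi(F-G)+\xi(\chi G)$. Hence $\|\xi\|_m^*\le c(\eps+\eps^{-s}\|\xi\|_k^*)$ for all $\eps\in(0,1)$, and this gives \eqref{loj} with $\theta=1/(s+1)$.

For the converse we take $n,m,k,\theta$ as in the condition, $\eps\in(0,1)$, and $F\in\II$ with $p_m(F)\le1$. Replacing $F$ by $\chi F$ we may assume $\|F\|_m\le c$. No constant below depends on $F$, $\eps$, or $x$. We define
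\[
 \eta_0=1,\qquad r_j=\eps\eta_j,\qquad \eta_{j+1}=(\eps r_j^n)^{1/\theta}\qquad(0\le j\le D).
\]
These are fixed powers of $\eps$ which decrease strictly with $j$.

We first approximate $F$ near one point $x\in B(0,n)$. The set
\[
 \sigma=\{J_x^nG:G\in\II,\ \|G\|_k\le1\}\subseteq\R^D
\]
is bounded and absolutely convex. John's ellipsoid theorem, applied in the span of $\sigma$, gives an orthonormal basis $e_1,\dots,e_D$ of $\R^D$ and $\lambda_1,\dots,\lambda_D\ge0$ such that $\lambda_ie_i\in\sigma$ and $|\langle v,e_i\rangle|\le2\sqrt D\lambda_i$ for all $v\in\sigma$. By \eqref{loj}, the coefficients $a_i=\langle J_x^nF,e_i\rangle$ satisfy
\[
 |a_i|\le c\min\{1,\lambda_i^\theta\}.
\]
One of the $D+1$ disjoint intervals $(\eta_{j+1},\eta_j]$ contains none of the $\lambda_i$. We fix such an index $j=j(x)$, choose $G_i\in\II$ with $\|G_i\|_k\le1$ and $J_x^nG_i=\lambda_ie_i$, and put
\[
 G^x=\sum_{\lambda_i>\eta_j}\frac{a_i}{\lambda_i}G_i\in\II.
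\]
Then $\|G^x\|_k\le c/\eta_j$. The omitted indices satisfy $\lambda_i\le\eta_{j+1}$, so that
\[
 |J_x^n(F-G^x)|\le c\eta_{j+1}^\theta=c\eps r_j^n.
\]
Since $\|F-G^x\|_{n+1}\le c/\eta_j$, Taylor's theorem yields on $B(x,2r_j)$, for $|\alpha|\le n$,
\begin{equation}\label{local}
 |\partial^\alpha(F-G^x)|\le c\eps r_j^n+c\eta_j^{-1}r_j^{n+1-|\alpha|}\le c\eps r_j^{n-|\alpha|}.
\end{equation}

To patch these functions we choose, for each $j$, a maximal $r_j$-separated subset of $\{x\in B(0,n):j(x)=j\}$. We list all chosen points $x_1,x_2,\dots$ so that $\rho_i=r_{j(x_i)}$ decreases. The balls $B(x_i,\rho_i)$ cover $B(0,n)$. Since only $D+1$ radii occur, the overlap of the doubled balls is bounded in terms of $n$ and $d$. With $\psi_i$ from \eqref{partition} let $G=\sum\psi_iG^{x_i}\in\II$. On $B(0,n)$ we have $F-G=\sum\psi_i(F-G^{x_i})$. Leibniz' rule and \eqref{local} now give
\[
 p_n(F-G)\le c\eps\quad\text{and}\quad\|G\|_k\le c\,r_D^{-k}\eta_D^{-1}=c\eps^{-s},
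\]
where $s$ depends only on $d,n,k,\theta$. Rescaling $\eps$ we obtain \Oma.
\end{proof}

\section{Property \DN\ for definable sets}

In this section and the next we fix a polynomially bounded o-minimal expansion of the real field, and \emph{definable} refers to this structure (with parameters). Examples are the globally subanalytic sets, their expansion by all real powers \cite{DM}, and the structures generated by quasianalytic Denjoy--Carleman classes \cite{RSW}. A set described by a first order formula in definable data is again definable. Besides this and definable choice we need the following facts, see \cite{Mi} and \cite[section 4]{DM}.
\begin{enumerate}[(O1)]
\item A definable function $g:(0,1]\to\R$ either vanishes near $0$, or $t^{-\mu}g(t)$ has a finite non-zero limit at $0$ for some $\mu\in\R$. In particular, $g(t)\le ct^{-s}$ for some $c,s$ if $g$ is decreasing. Only finitely many $\mu$ occur in a definable family of functions.
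\item If $Z\ne\emptyset$ is compact and $\kappa:Z\to\R$ is definable, the points near which $\kappa$ is unbounded form a compact definable set of smaller dimension than $Z$.
\end{enumerate}
For (O2) one decomposes $Z$ into cells $A$ on which $\kappa$ is continuous. The points in question then lie in the sets $\overline A\setminus A$.

Recall that a continuous norm $\|\cdot\|$ on a Fr\'echet space with fundamental seminorms $q_n$ is \emph{dominating} if for every $n$ there are $k$ and $c$ with $q_n^2\le c\|\cdot\|\,q_k$. The following theorem thus implies that $\bigcap_nC^n(K)$ satisfies \DN.

\begin{theo}\label{kolmogorov}
Let $K\subseteq\R^d$ be compact and definable. For all $n\in\N$ and $\vartheta\in(0,1)$ there are $k\in\N$ and $c>0$ such that
\[
 |f|_n\le c\,|f|_0^{\vartheta}\,|f|_k^{1-\vartheta}\quad\text{for all }f\in\bigcap\nolimits_m C^m(K).
\]
\end{theo}

We fix such a $K$ for the rest of the section. We first prove the inequality with a small exponent depending on $n$. This already reduces the theorem to an estimate at single points.

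\subsection{A weak interpolation inequality}

For a function $u$ on a finite set $S\subseteq\R^d$ let $w_n(u,S)$ be the least $M$ for which there are polynomials $P_x$, $x\in S$, of degree $<n$ with $P_x(x)=u(x)$,
\[
 |\partial^\alpha P_x(x)|\le M,\quad\text{and}\quad|\partial^\alpha(P_x-P_y)(x)|\le M|x-y|^{n-|\alpha|}
\]
for $x,y\in S$ and $|\alpha|<n$. This is a norm in $u$, and it is a semialgebraic function of $(u,S)$ if the cardinality of $S$ is bounded. By the theorems of Taylor and Whitney \cite[chapter I]{Ma} it is equivalent to the norm of $C^n(S)$, with constants depending only on $n$ and $d$.

Fefferman's finiteness theorem \cite{Fe1} provides $N$ and $c$, depending only on $n$ and $d$, with the following property. If $w_{n+1}(f,S)\le1$ for all $S\subseteq K$ with $\#S\le N$, then $f$ has an extension of norm at most $c$ in $C^{n,1}(\R^d)$. In particular,
\begin{equation}\label{finiteness}
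 |f|_n\le c\sup\{w_{n+1}(f,S):S\subseteq K,\ \#S\le N\}.
\end{equation}

\begin{proposition}\label{weak}
For every $n\in\N$ there are $\theta\in(0,1)$ and $c>0$ such that $|f|_n\le c|f|_0^\theta|f|_{n+2}^{1-\theta}$ for all $f\in C^{n+2}(K)$.
\end{proposition}

\begin{proof}
Here $S$ and $S'$ are subsets of $K$ with at most $N$ points. Let $B$ be a ball containing $K$. The seminorms $w_{n+1}(\cdot,S)$ are equicontinuous on $C^{n+1}(B)$, and the functions with $\|F\|_{n+2}\le1$ restrict to a precompact subset of that space. By the Arzel\`a--Ascoli theorem there is, for each $\eps>0$, a finite family of sets $S'$ such that every $S$ satisfies
\[
 w_{n+1}(F,S)\le w_{n+1}(F,S')+\eps\|F\|_{n+2}\quad\text{for all }F\in C^{n+2}(\R^d)
\]
with one of them. As the family is finite, there is $M$ with $w_{n+1}(F,S')\le M\max_{S'}|F|$ for all its members. We pass to the infimum over all $F$ with given values on $S\cup S'$ and rescale $\eps$. It follows that for every $\eps>0$ there is $M\ge0$ such that
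\[
 \forall\,S\ \ \exists\,S'\ \ \forall\,u:S\cup S'\to\R\qquad
 w_{n+1}(u,S)\le M\max_{S'}|u|+\eps\,w_{n+2}(u,S\cup S').
\]
This is a first order condition on $(\eps,M)$. The infimum of the admissible $M$ is therefore a decreasing definable function of $\eps$, and by (O1) we can take $M=c\eps^{-s}$ for $\eps\in(0,1]$. Now \eqref{finiteness} gives $|f|_n\le c(\eps^{-s}|f|_0+\eps|f|_{n+2})$, and we choose $\eps^{s+1}=|f|_0/|f|_{n+2}$.
\end{proof}

\subsection{A converse of Taylor's theorem}

Let $[P]$ be the largest absolute value of the coefficients of a polynomial $P$. For $f:K\to\R$, $x\in K$, and $l\in\N$ let $T_{l,x}(f)\in[0,\infty]$ be the infimum of all $M$ for which there is a polynomial $P$ of degree $<l$ with
\[
 [P]\le M\quad\text{and}\quad|f(y)-P(y)|\le M|y-x|^l\ \text{ for all }y\in K.
\]
This quantity is subadditive and homogeneous in $f$. We put $T_l=\sup_{x\in K}T_{l,x}$, so that $T_l(f)\le c|f|_l$ by Taylor's theorem. Note that no compatibility between the polynomials at different points is required.

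\begin{theo}\label{taylor}
For every $n\in\N$ there are $l\in\N$ and $c>0$ such that each $f:K\to\R$ with $T_l(f)<\infty$ belongs to $C^n(K)$ and satisfies $|f|_n\le c\,T_l(f)$.
\end{theo}

\begin{proof}
Take $\theta$ from proposition \ref{weak} and $l$ with $l\theta>n+2$. Let $T_l(f)<1$, and let $P_x$ be corresponding polynomials. For $j\in\N_0$ we apply \eqref{partition} to the balls of radius $2^{-j}$ around the points $x_i$ of a maximal $2^{-j}$-separated subset of $K$, and we put $F_j=\sum_i\psi_iP_{x_i}$. Then $|f-F_j|_0\le c2^{-jl}$ and $\|F_j\|_{n+2}\le c2^{j(n+2)}$. Hence
\[
 |F_{j+1}-F_j|_n\le c2^{-j(l\theta-n-2)}.
\]
So $F_j|_K$ converges in the Banach space $C^n(K)$, its limit is $f$, and $|f|_n\le c$.
\end{proof}

A similar argument produces elements of $\II_K^n=\{F\in C^n(\R^d):F|_K=0\}$ with prescribed jets. This will be needed in section 4.

\begin{lemma}\label{lift}
For every $n\in\N$ and every ball $B$ there are $l>n$ and $c>0$ with the following property. If $x\in B$ and $P$ is a polynomial with
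\begin{equation}\label{relation}
 \deg P<l,\qquad[P]\le1,\qquad|P(y)|\le|y-x|^l\ \text{ for all }y\in K,
\end{equation}
then there is $G\in\II_K^n$ with $\|G\|_n\le c$ and $J_x^nG=J_x^nP$.
\end{lemma}

\begin{proof}
Take $l\theta>2n+2$ and $R>0$ with $K\subseteq B(x,R)$ for all $x\in B$. For $j\in\N_0$ let $\chi_j(y)=\phi(2^j(y-x)/R)$ and $f_j=(\chi_j-\chi_{j+1})P|_K$. Then $\sum_jf_j=P$ on $K$, $|f_j|_0\le c2^{-jl}$, and $|f_j|_{n+2}\le c2^{j(n+2)}$. By proposition \ref{weak}, $f_j$ has an extension $H_j\in C^n(\R^d)$ with $\|H_j\|_n\le c2^{-j(l\theta-n-2)}$. The function $(1-\chi_{j+2})H_j$ still extends $f_j$ and vanishes near $x$. By the choice of $l$ the series $H=\sum_j(1-\chi_{j+2})H_j$ converges for $\|\cdot\|_n$, and $\|H\|_n\le c$. Since $J_x^nH=0$ we can take $G=\chi_0P-H$.
\end{proof}

\subsection{A Markov type inequality}

The point of the next lemma is that the power of $\eps$ does not depend on the degree $k$.

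\begin{lemma}\label{markov}
For $k\ge l$ there is a definable function $\kappa:K\to[1,\infty)$ with the following property. For $x\in K$, $0<\eps\le1/\kappa(x)$, and every polynomial $P$ of degree $<k$ there is a polynomial $Q$ of degree $<k$ such that
\[
 [Q]\le M\quad\text{and}\quad|P(y)-Q(y)|\le M|y-x|^l\ \text{ on }K\cap B(x,\eps),
\]
where $M=\kappa(x)\,\eps^{-l}\max_{K\cap B(x,\eps)}|P|$.
\end{lemma}

\begin{proof}
The property is a first order condition on the pair $(x,\kappa(x))$, and it persists if $\kappa(x)$ is increased. It is thus enough to find a constant for each fixed $x$.

Write $m_\eps(P)=\max_{K\cap B(x,\eps)}|P|$. Let $\mu(P)\ge0$ be the exponent of $\eps\mapsto m_\eps(P)$ from (O1), with $\mu(P)=\infty$ if this function vanishes near $0$. The sets $\{P:\mu(P)\ge\mu\}$ form a chain of subspaces. Hence the polynomials of degree $<k$ have a basis $P_i$, with exponents $\mu_i$, such that $\mu(\sum a_iP_i)=\min\{\mu_i:a_i\ne0\}$. The $P_i$ with $\mu_i=\infty$ vanish on $K$ near $x$ and will be ignored. We claim that, for some $c$, all small $\eps$, and all coefficients,
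\begin{equation}\label{coefficients}
 \max_i|a_i|\eps^{\mu_i}\le c\,m_\eps\Big(\sum_i a_iP_i\Big).
\end{equation}

Otherwise there are $\eps_\nu\to0$ and $a_i^\nu$ such that $m_{\eps_\nu}(\sum_i a_i^\nu P_i)\to0$ while $a_i^\nu\eps_\nu^{\mu_i}\to b_i$, where not all $b_i$ are zero. Choose $\mu$ such that $P^*=\sum_{\mu_i=\mu}b_iP_i\ne0$. Then $\mu(P^*)=\mu$. By definable choice there is a definable curve $\gamma(t)\in K\cap B(x,t)$ with $|P^*(\gamma(t))|=m_t(P^*)$. Since $P_i(\gamma(t))=O(t^{\mu_i})$, the limits $\pi_i=\lim_{t\to0}t^{-\mu_i}P_i(\gamma(t))$ exist by (O1). For every $\tau\in(0,1]$ we get
\[
 0=\lim_{\nu\to\infty}\sum_ia_i^\nu P_i(\gamma(\tau\eps_\nu))=\sum_ib_i\pi_i\tau^{\mu_i}.
\]
But the coefficient of $\tau^\mu$ on the right is $\lim_{t\to0}t^{-\mu}P^*(\gamma(t))\ne0$. This contradicts the linear independence of distinct powers and proves \eqref{coefficients}.

For $P=\sum a_iP_i$ we put $Q=\sum_{\mu_i<l}a_iP_i$. Then $[Q]\le c\eps^{-l}m_\eps(P)$, and on $K\cap B(x,\eps)$ we have
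\[
 |P(y)-Q(y)|\le c\sum_{\mu_i\ge l}|a_i||y-x|^{\mu_i}\le c\,m_\eps(P)\big(|y-x|/\eps\big)^l.\qedhere
\]
\end{proof}

The function $\kappa$ is in general unbounded. It can be removed at the cost of more derivatives.

\begin{lemma}\label{uniform}
Let $X$ be a $C^\infty(\R^d)$-module of functions on $K$ which contains the constants and carries increasing norms $q_k\ge|\cdot|_0$ with $q_k(Ff)\le c_k\|F\|_k\,q_k(f)$. Suppose that for all $l\in\N$ and $\vartheta\in(0,1)$ there are $k\in\N$ and a definable $\kappa:K\to[1,\infty)$ such that
\begin{equation}\label{pointwise}
 T_{l,x}(f)\le\kappa(x)\,|f|_0^\vartheta\,q_k(f)^{1-\vartheta}\quad\text{for all }f\in X,\ x\in K.
\end{equation}
Then, for all $l$ and $\vartheta$, one can choose $k$ such that \eqref{pointwise} holds with constant $\kappa$.
\end{lemma}

\begin{proof}
We prove the conclusion for $x$ in a compact definable set $Z\subseteq K$ by induction on $\dim Z$, starting with the empty set. Given $l$ and $\vartheta$, take $k$ and $\kappa$ as in \eqref{pointwise}. Since $\vartheta$ is arbitrary, it suffices to obtain a uniform estimate on $Z$ with exponent $\vartheta^2$.

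Let $Y\subseteq Z$ be the set of points near which $\kappa|_Z$ is unbounded. If $Y=\emptyset$ we are done. Otherwise we apply (O1) to $t\mapsto\sup\{\kappa(x):x\in Z,\,\dist(x,Y)\ge t\}$ and get $p$ with $\kappa(x)\le c\dist(x,Y)^{-p}$ on $Z\setminus Y$. Choose $L\ge l$ with $L\vartheta\ge p+k$. By (O2), the induction hypothesis applies to $Y$, $L$, and $\vartheta$, and yields an index $k'\ge k$.

Let $q_{k'}(f)=1$, $\delta=|f|_0\le1$, and $x\in Z$. Let $z\in Y$ be nearest to $x$ and put $r=|x-z|$. There is a polynomial $P$ of degree $<L$ with
\[
 [P]\le c\delta^\vartheta\quad\text{and}\quad|f(y)-P(y)|\le c\delta^\vartheta|y-z|^L\ \text{ on }K.
\]
Clearly $T_{l,x}(P)\le c\delta^\vartheta$, and for $r=0$ also $T_{l,x}(f-P)\le c\delta^\vartheta$. For $r>0$ let $\chi(y)=\phi((y-x)/r)$. Where $\chi\ne1$ we have $|y-z|\le2|y-x|$, so that $T_{l,x}((1-\chi)(f-P))\le c\delta^\vartheta$. The remaining term $g=\chi(f-P)\in X$ satisfies $|g|_0\le c\delta^\vartheta r^L$ and $q_k(g)\le cr^{-k}$. Therefore \eqref{pointwise} gives
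\[
 T_{l,x}(g)\le c\,r^{-p}\,\delta^{\vartheta^2}r^{L\vartheta}\,r^{-k}\le c\delta^{\vartheta^2}.
\]
Adding the three terms we obtain $T_{l,x}(f)\le c\delta^{\vartheta^2}$ for all $x\in Z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{kolmogorov}]
By theorem \ref{taylor} and lemma \ref{uniform} it is enough to verify \eqref{pointwise} for $X=\bigcap_mC^m(K)$ and $q_k=|\cdot|_k$. Choose $k$ with $1-2l/k\ge\vartheta$, and take $\kappa$ from lemma \ref{markov}. For $f\ne0$ and $x\in K$ put
\[
 \eps=\kappa(x)^{-1}\big(|f|_0/|f|_k\big)^{1/k}.
\]
Let $P$ be the Taylor polynomial of degree $<k$ at $x$ of an extension $F$ with $\|F\|_k\le2|f|_k$. On $K\cap B(x,\eps)$ we have
\[
 |f(y)-P(y)|\le c|f|_k|y-x|^k\le c\eps^{-l}|f|_0|y-x|^l,
\]
and in particular $|P(y)|\le c|f|_0$. With $M=c\kappa(x)\eps^{-l}|f|_0$, lemma \ref{markov} thus gives $Q$ such that $[Q]\le M$ and $|f(y)-Q(y)|\le M|y-x|^l$ on $K\cap B(x,\eps)$. On the rest of $K$ we have $|f(y)-Q(y)|\le cM\le cM\eps^{-l}|y-x|^l$. Hence
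\[
 T_{l,x}(f)\le T_{l,x}(Q)+T_{l,x}(f-Q)\le cM\eps^{-l}
 \le c\,\kappa(x)^{2l+1}|f|_0^{1-2l/k}|f|_k^{2l/k}.
\]
Since $|f|_0\le|f|_k$, this implies \eqref{pointwise}.
\end{proof}

\section{Extension operators}

\subsection{Control of the supremum norm}

The first result holds for all compact sets. The idea of inserting measures into Whitney's formula is taken from \cite{FJW1}.

\begin{proposition}\label{supnorm}
Assume that $K$ has the smooth extension property and that $|\cdot|_0$ is a dominating norm on $C^\infty(K)$. Then for every $\lambda>1$ there is an extension operator with $\|Ef\|_0\le\lambda|f|_0$.
\end{proposition}

\begin{proof}
We start with a claim. For every $m$ there are $c_j$ and $k_j$ such that, for every linear functional $\xi$ with $|\xi|\le\qn\cdot_m$ and every $t\ge2$, there is a functional $\mu$ with
\begin{equation}\label{measure}
 |\mu|\le2t|\cdot|_0\quad\text{and}\quad|\xi-\mu|\le c_jt^{-j}\qn\cdot_{k_{j+1}}\ \text{ for all }j\in\N_0.
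\end{equation}
Put $\xi_0=\xi$, $A_0=1$, $k_0=m$, and suppose that $|\xi_j|\le A_jt^{-j}\qn\cdot_{k_j}$. There are $k_{j+1}$ and $c$ with $\qn\cdot_{k_j}\le\tau|\cdot|_0+c\tau^{-1}\qn\cdot_{k_{j+1}}$ for all $\tau>0$. For $\tau=t/A_j$ the Hahn--Banach theorem gives $\xi_j=\mu_j+\xi_{j+1}$ with
\[
 |\mu_j|\le t^{1-j}|\cdot|_0\quad\text{and}\quad|\xi_{j+1}|\le A_{j+1}t^{-j-1}\qn\cdot_{k_{j+1}},\quad\text{where }A_{j+1}=cA_j^2.
\]
Then $\mu=\sum_j\mu_j$ satisfies \eqref{measure} because $\xi-\mu=\xi_{j+1}-\sum_{i>j}\mu_i$.

After a dilation and a cut-off we may assume that $K$ lies in the interior of $W=[-\pi,\pi]^d$ and that all values of some extension operator $E_0$ are supported there. On $W$ we expand $E_0f=\sum_{\nu\in\Z^d}\xi_\nu(f)e_\nu$ in the real trigonometric system. The $\xi_\nu$ are equicontinuous, so the claim provides approximations $\mu_{\nu,t}$ satisfying \eqref{measure} up to a fixed factor. Let $S_tf=\sum_{|\nu|\le t}\mu_{\nu,t}(f)e_\nu$. Then
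\begin{equation}\label{first}
 \|S_tf\|_1\le ct^{d+2}|f|_0.
\end{equation}
By \eqref{measure} and the decay of the Fourier coefficients, for all $n,j$ there are $k,c$ with
\begin{equation}\label{second}
 |\partial^\alpha(S_tf-E_0f)|\le ct^{-j}\qn f_k\quad\text{on }W\text{ for }|\alpha|\le n.
\end{equation}

Let $(\omega_i)$ be a non-negative Whitney partition of unity on $\R^d\setminus K$. Its supports have bounded overlap, the diameter of the support of $\omega_i$ and its distance to $K$ are both comparable to a number $r_i$, and $|\partial^\alpha\omega_i|\le cr_i^{-|\alpha|}$. Let $x_i\in K$ be nearest to this support and let $t_i=r_i^{-1/(d+3)}$. For small $\rho>0$ we define $Ef=f$ on $K$ and
\[
 Ef=\sum_{r_i\le\rho}\omega_i\cdot\big(f(x_i)+S_{t_i}f-S_{t_i}f(x_i)\big)\quad\text{on }\R^d\setminus K.
\]
By \eqref{first} we have $\|Ef\|_0\le(1+c\rho^{1/(d+3)})|f|_0\le\lambda|f|_0$ if $\rho$ is small enough. The function $\chi=\sum_{r_i\le\rho}\omega_i$, extended by $1$ to $K$, is smooth and equals $1$ near $K$. With $u_i=S_{t_i}f-E_0f$ we have, outside $K$,
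\[
 Ef-\chi E_0f=\sum_{r_i\le\rho}\omega_i\cdot(u_i-u_i(x_i)).
\]
By \eqref{second}, each derivative of this sum is bounded by $c\dist(\cdot,K)^2\qn f_k$ for suitable $k$ and $c$. Its extension by zero is therefore smooth and depends continuously on $f$, so that $E$ is an extension operator.
\end{proof}

\subsection{The characterization}

For $x\in K$ and $l>n$ we consider the space
\[
 R_{n,l}(x)=\{J_x^nF:F\in C^\infty(\R^d),\ F(y)=O(|y-x|^l)\text{ for }y\in K\}.
\]
By Taylor's theorem one may restrict to polynomials of degree $<l$. These finite dimensional spaces decrease with $l$ and hence become stationary. The set $K$ satisfies a \emph{uniform Chevalley estimate} if this happens uniformly in $x$, that is,
\[
 \forall\,n\in\N\ \ \exists\,m>n\ \ \forall\,l\ge m,\ x\in K\qquad R_{n,l}(x)=R_{n,m}(x).
\]

\begin{theo}\label{main}
For a compact set $K\subseteq\R^d$ which is definable in a polynomially bounded o-minimal structure the following are equivalent.
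\begin{enumerate}[(1)]
\item For some (equivalently, for every) $\lambda>1$ there is an extension operator $E:C^\infty(K)\to C^\infty(\R^d)$ with $\|Ef\|_0\le\lambda|f|_0$.
\item The supremum norm is a dominating norm on $C^\infty(K)$.
\item $K$ satisfies a uniform Chevalley estimate.
\item $C^\infty(K)=\bigcap_{n\in\N}C^n(K)$.
\end{enumerate}
\end{theo}

\begin{proof}
(1)$\Rightarrow$(2). After multiplying $E$ by a cut-off function, the classical Landau--Kolmogorov inequality gives
\[
 \qn f_n^2\le\|Ef\|_n^2\le c\|Ef\|_0\|Ef\|_{2n}\le c|f|_0\qn f_k
\]
for some $k$.

(2)$\Rightarrow$(3). Fix $n$. We may assume $K\subseteq B(0,1)$. We use the notation of section 2 for $\II=\II_K$, and for $l>n$ and $\xi=(x,e)\in\Xi_n$ we put
\[
 h_l(\xi)=\sup\{|\xi(P)|:P\text{ satisfies \eqref{relation}}\}.
\]
This is a bounded definable function on $\Xi_n$. We claim that
\begin{equation}\label{compare}
 \|\xi\|_k^*\le c\,h_k(\xi)\quad\text{and}\quad h_{l(k)}(\xi)\le c\|\xi\|_k^*
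\end{equation}
for every $k>n$, with $l(k)>k$ and $c$ independent of $\xi$. The first inequality follows by taking Taylor polynomials of elements of $\II_K$. For the second choose $k'>k$ with $\qn\cdot_k^2\le c|\cdot|_0\qn\cdot_{k'}$, and let $l(k)$ be the index which lemma \ref{lift} assigns to $k'$. If $P$ satisfies \eqref{relation} for $l=l(k)$, there is $G\in\II_K^{k'}$ with $\|G\|_{k'}\le c$ and $\xi(G)=\xi(P)$. Mollifications $G_j$ of $G$ satisfy $\|G_j\|_{k'}\le c$ and $\|G_j-G\|_k\to0$. Thus $|G_j|_0\to0$ and hence $\qn{G_j}_k\to0$. Subtracting from $G_j$ almost optimal smooth extensions of $G_j|_K$, we see that $G$ is a $\|\cdot\|_k$-limit of elements of $\II_K$. Therefore $|\xi(P)|\le c\|\xi\|_k^*$, which proves \eqref{compare}.

Put $m=l(n+1)$. If $h_l(\xi)=0$ for some $l\ge m$, then \eqref{compare} yields $\|\xi\|_l^*=0$, hence $\|\xi\|_{n+1}^*=0$, and hence $h_m(\xi)=0$. As $h_l(x,e)=0$ means $e\perp R_{n,l}(x)$, this is (3).

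(2)$\Rightarrow$(1) for every $\lambda$. We keep the notation and verify \eqref{loj} with the same $m$. For $k\ge m$ let $L=l(k)$ and
\[
 g(\eps)=\inf\big(\{1\}\cup\{h_L(\xi):\xi\in\Xi_n,\ h_m(\xi)\ge\eps\}\big).
\]
If $g(\eps)=0$ for some $\eps>0$, then \eqref{compare} and the compactness of $\Xi_n$ give $\xi$ with $\|\xi\|_L^*=0$ and $\|\xi\|_{n+1}^*>0$, which is impossible. So $1/g$ is a finite decreasing definable function, and (O1) gives $s\ge1$ with $h_m^s\le c\,h_L$. By \eqref{compare},
\[
 \|\xi\|_m^*\le c\,h_m(\xi)\le c\,h_L(\xi)^{1/s}\le c\,(\|\xi\|_k^*)^{1/s}.
\]
By theorem \ref{omega}, $\II_K$ satisfies \Oma. A short exact sequence of nuclear Fr\'echet spaces splits if its kernel satisfies \Oma\ and its quotient satisfies \DN\ \cite[chapter 30]{MV}. Hence $K$ has the smooth extension property, and proposition \ref{supnorm} applies.

(3)$\Rightarrow$(4). Given $n$, take $m$ from (3), and let $F\in\II_K^m$ and $k\ge m$. For $x\in K$ we have $J_x^nF\in R_{n,m}(x)=R_{n,l}(x)$ for all $l\ge m$. By lemma \ref{lift} there is thus $G\in\II_K^k$ with $J_x^nG=J_x^nF$. For $x\notin K$ this is trivial. The closure of $\II_K^k$ in $C^n(\R^d)$ is an ideal, and by Whitney's spectral theorem \cite[chapter II]{Ma} a closed ideal of $C^n(\R^d)$ contains every function whose $n$-jet at each point is that of one of its elements. So $\II_K^m$ lies in the $C^n$-closure of $\II_K^k$ for all $k$.

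As in \cite[section 2]{FJW} we conclude with the Mittag-Leffler argument. Let $n_0=1$ and let $n_{j+1}$ be the index $m$ belonging to $n_j$. Suppose that $F_j\in C^{n_{j+1}}(\R^d)$ extends $f\in\bigcap_nC^n(K)$, and take any extension $H\in C^{n_{j+2}}(\R^d)$. We approximate $F_j-H\in\II_K^{n_{j+1}}$ by some $G\in\II_K^{n_{j+2}}$ so that the extension $F_{j+1}=H+G$ satisfies $p_{n_j}(F_{j+1}-F_j)\le2^{-j}$. The limit of the $F_j$ is a smooth extension of $f$.

(4)$\Rightarrow$(2). By the open mapping theorem, for each $n$ there is $m$ with $\qn f_n\le c|f|_m$. Theorem \ref{kolmogorov} gives $|f|_m^2\le c|f|_0|f|_k\le c|f|_0\qn f_k$.
\end{proof}

We do not know whether, in this generality, the smooth extension property alone implies (1).

Polynomial boundedness cannot be dropped. Every other o-minimal structure defines the exponential function \cite{Mi} and hence the cusp $\{0\le x\le1,\ 0\le y\le e^{-1/x}\}$. This set satisfies (3) with $m=n+1$, but it has no extension operator \cite{Ti}.

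\begin{corollary}\label{isolated}
Let $K$ be compact and definable. If $K$ is a $C^\infty$ submanifold, with or without boundary, near all but finitely many of its points, then the conditions of theorem \ref{main} hold.
\end{corollary}

\begin{proof}
At the manifold points we straighten $K$ by a smooth chart and see from Taylor's formula that $R_{n,l}(x)=J_x^n\II_K$ for all $l>n$. At each of the finitely many other points the spaces $R_{n,l}(x)$ become stationary.
\end{proof}

\begin{example}
If the structure has $C^\infty$ cell decomposition, all compact definable curves and all compact definable subsets of $\R^2$ have the smooth extension property. So does
\[
 \{(t^{\lambda_1}x_1,\dots,t^{\lambda_d}x_d):x\in M,\ 0\le t\le1\}
\]
for every compact analytic submanifold $M$ of the unit sphere and all real $\lambda_i>0$.
\end{example}

\subsection{Composite functions}

Let $M\subseteq\R^p$ be a compact definable $C^\infty$ submanifold and let $\Phi:M\to\R^d$ be smooth and definable. A function $g\in C^\infty(M)$ is a \emph{formal composite} if for all $x\in\Phi(M)$ and $k\in\N$ there is a polynomial $P$ such that the $k$-jet of $g-P\circ\Phi$ vanishes on $\Phi^{-1}(x)$. Whether such functions are true composites is studied in \cite{BMP,BiMi} for analytic and in \cite{No,Bi} for quasianalytic maps. Our method adds a linear solution operator which nearly preserves the supremum norm.

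\begin{corollary}
If $K=\Phi(M)$ satisfies a uniform Chevalley estimate and $\lambda>1$, there is a continuous linear map $L$ from the formal composites to $C^\infty(\R^d)$ with $(Lg)\circ\Phi=g$ and $\|Lg\|_0\le\lambda\sup_M|g|$.
\end{corollary}

\begin{proof}
Formal composites are constant on the fibres. Let $X$ be the module of all $f:K\to\R$ for which $f\circ\Phi$ is a formal composite, with $q_k(f)=\|f\circ\Phi\|_{C^k(M)}$. Derivatives on $M$ are taken along the orthogonal projections of the coordinate fields, which are definable. If \eqref{pointwise} holds, then $X\subseteq\bigcap_nC^n(K)$ continuously by lemma \ref{uniform} and theorem \ref{taylor}, and we can put $L(f\circ\Phi)=Ef$ with $E$ from theorem \ref{main}.

To prove \eqref{pointwise} we apply (O1) to the family of functions
\[
 t\mapsto\sup\{\dist(z,\Phi^{-1}(x)):|\Phi(z)-x|\le t\},\qquad x\in K,
\]
each of which tends to $0$ with $t$. We get $a\in\N$ and a definable $\kappa_1\ge1$ with $\dist(z,\Phi^{-1}(x))^a\le\kappa_1(x)|\Phi(z)-x|$ on $M$. Given $l$, let $k=al$. For polynomials of degree $\le k$ let $\rho_x(P)$ be the supremum norm of the $k$-jet of $P\circ\Phi$ on $\Phi^{-1}(x)$. This is a definable family of seminorms on a finite dimensional space. So there is a definable $\kappa_2\ge1$ such that every class modulo $\ker\rho_x$ contains a $P$ with $[P]\le\kappa_2(x)\rho_x(P)$. For $f\in X$ we can thus find $P$ with $[P]\le\kappa_2(x)q_k(f)$ such that the $k$-jet of $(f-P)\circ\Phi$ vanishes on $\Phi^{-1}(x)$. Taylor's theorem on $M$ gives $T_{l,x}(f)\le c\,\kappa_2(x)\kappa_1(x)^lq_k(f)$. Now \eqref{pointwise} follows from the Landau--Kolmogorov inequality on $M$.
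\end{proof}

\section{A counterexample}

For $m\in\N$ and $0\le w\le1/4$ we consider the arcs
\[
 \Gamma_{m,w}=\gamma_m([w,1/2])\subseteq B(0,1/2),\quad\text{where }\gamma_m(t)=(t^2,t^{2m+1}).
\]
For $w>0$ they are smooth, but for small $w$ they come very close to the singular point of the curve $y=x^{m+1/2}$. Let $(m_\nu)_{\nu\in\N}$ take each value in $\N$ infinitely often, and put $r_\nu=4^{-\nu}$, $w_\nu=4^{-\nu^2}$, and $z_\nu=(2r_\nu,0)$. We define
\[
 K=[-1,0]^2\cup\bigcup_{\nu\in\N}K_\nu,\qquad K_\nu=z_\nu+r_\nu\Gamma_{m_\nu,w_\nu}.
\]
The discs $B(z_\nu,r_\nu)$ are pairwise disjoint, miss the square, and tend to its corner $0$. In particular, $K$ is compact.

\begin{theo}\label{counter}
The supremum norm is dominating on $C^\infty(K)$ and $C^\infty(K)\cong s$. However, $\II_K$ does not satisfy \Oma, and $K$ has no extension operator.
\end{theo}

We need an estimate for the arcs which is uniform in both parameters.

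\begin{lemma}\label{arcs}
For every $n\in\N$ there are $k\ge16n$ and $c>0$ such that the following holds for all $m\in\N$, $w\in(0,1/4]$, and $\delta\in(0,1]$. If $F$ is smooth, $\|F\|_k\le1$, and $|F|\le\delta$ on $\Gamma_{m,w}$, then $F$ agrees on $\Gamma_{m,w}$ with a smooth function $H$ satisfying $\|H\|_n\le c\delta^{1/4}$.
\end{lemma}

\begin{proof}
Let $h(x)=F(x,x^{m+1/2})$ on $I=[w^2,1/4]$, an interval of length at least $3/16$. For $m\ge2n$ the derivatives of $x^{m+1/2}$ up to order $2n$ are bounded on $I$ by $(m+1)^{2n}4^{2n-m}\le c$, so that $\|h\|_{C^{2n}(I)}\le c$. For $m<2n$ we have $\|h\|_{C^{2n}(I)}\le cw^{-4n}$. If $m\ge2n$ or $\delta\le w^{8n}$, the Landau--Kolmogorov inequality therefore gives $\|h\|_{C^n(I)}\le c\delta^{1/4}$. We extend $h$ smoothly to $\R$ with comparable norm and put $H(x,y)=h(x)$.

Now let $m<2n$ and $w^{8n}<\delta$. The function $F\circ\gamma_m$ has norm at most $c$ in $C^{16n}([0,1/2])$. On $[w,1/2]$ its derivatives up to order $8n$ are thus bounded by $c\delta^{1/2}$. Taylor expansion at $w$ gives $|F\circ\gamma_m|\le c(\delta^{1/2}+w^{8n})$ on $[0,w]$. Hence $|F|\le c\delta^{1/2}$ on the whole arc $\Gamma_{m,0}$. By corollary \ref{isolated} the supremum norm is dominating for each of these finitely many semialgebraic arcs. This provides $H$ if $k$ is large enough.
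\end{proof}

\begin{proof}[Proof of theorem \ref{counter}]
Fix $n$ and take $k$ from the lemma. Let $F$ be smooth with $\|F\|_k\le1$ and $|F|\le\delta$ on $K$, where $\delta\in(0,1]$. Put $\rho=\delta^{1/(8n)}$ and let $\nu_0$ be the first index with $r=r_{\nu_0}<\rho$. Then $r\ge\rho/4$.

For $\nu<\nu_0$ we apply the lemma to $F(z_\nu+r_\nu\,\cdot)$, multiply the result by $\phi(2\,\cdot)$, and scale back. This gives smooth functions $H_\nu$ supported in $B(z_\nu,r_\nu)$ with $H_\nu=F$ on $K_\nu$ and $\|H_\nu\|_n\le c\rho^{-n}\delta^{1/4}=c\delta^{1/8}$.

On the square, the derivatives of $F$ up to order $5n$ are bounded by $c\delta^{1/2}$. By Taylor's theorem those up to order $n$ are bounded by $c(\delta^{1/2}+\rho^{4n})\le c\delta^{1/2}$ on its $4r$-neighbourhood. Let $\chi$ be smooth, supported in this neighbourhood, and equal to $1$ on the $3r$-neighbourhood, with $\|\chi\|_n\le c\rho^{-n}$. Then $\chi=1$ on $K_\nu$ for $\nu\ge\nu_0$ and $\chi=0$ on $K_\nu$ for $\nu<\nu_0$. So $H=\chi F+\sum_{\nu<\nu_0}H_\nu$ agrees with $F$ on $K$, and $\|H\|_n\le c\delta^{1/8}$. By homogeneity,
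\[
 \qn f_n\le c\,|f|_0^{1/8}\,\qn f_k^{7/8}\quad\text{for all }f\in C^\infty(K).
\]
Since the exponent is independent of $n$ and $(7/8)^6<1/2$, iteration shows that $|\cdot|_0$ is dominating.

As a quotient of $C^\infty(\R^2)$, the space $C^\infty(K)$ is nuclear and satisfies \Oma. Together with \DN\ this makes it isomorphic to a complemented subspace of $s$. Since the square has an extension operator, $C^\infty(K)$ contains a complemented copy of $C^\infty([-1,0]^2)\cong s$. These two facts imply $C^\infty(K)\cong s$, see \cite[chapter 31]{MV}.

Finally we show that \eqref{loj} fails for $n=1$. Fix $m\ge2$, put $k=2m+2$, and consider the infinitely many $\nu$ with $m_\nu=m$. Let $\xi_\nu\in\Xi_1$ be given by $\xi_\nu(F)=\partial_yF(a_\nu)$, where $a_\nu=z_\nu+r_\nu\gamma_m(w_\nu)$. Take a smooth $\beta$ which is $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. The smooth functions
\[
 G_\nu(x,y)=\phi(2x,2y)\big(y-\beta(x/w_\nu^2)\,|x|^{m+1/2}\big)
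\]
vanish on $\Gamma_{m,w_\nu}$ and satisfy $\|G_\nu\|_m\le c$ independently of $\nu$. Testing with $r_\nu^mG_\nu((\cdot-z_\nu)/r_\nu)\in\II_K$ we get
\[
 r_\nu^{m-1}\le c\|\xi_\nu\|_m^*.
\]
On the other hand, let $F\in\II_K$ with $\|F\|_k\le1$ and put $u(t)=F(z_\nu+r_\nu\gamma_m(t))$. Since $u=0$ on $[w_\nu,1/2]$ and $|u^{(k)}|\le c$ on $[0,1/2]$, we have $|u^{(2m+1)}(0)|\le cw_\nu$. As $F(z_\nu+r_\nu(t^2,0))$ is even in $t$,
\[
 u^{(2m+1)}(0)=(2m+1)!\,r_\nu\,\partial_yF(z_\nu).
\]
Together with $|a_\nu-z_\nu|\le w_\nu$ this yields $\|\xi_\nu\|_k^*\le cw_\nu/r_\nu$. Thus \eqref{loj} would give $4^{-\nu(m-1)}\le c\,4^{-\theta(\nu^2-\nu)}$ for infinitely many $\nu$, which is false. By theorem \ref{omega}, $\II_K$ does not satisfy \Oma. If there were an extension operator, $\II_K$ would be a quotient of $C^\infty(\R^2)$ and would inherit \Oma.
\end{proof}

For $d>2$ the set $K\times\{0\}\subseteq\R^d$ has the same restriction space, and its vanishing ideal has $\II_K$ as a quotient. So the statement conjectured in \cite{FJW} holds only in dimension one.

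\end{document}
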